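\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ue}{{\underline e}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\PB}{\{\cdot\,,\cdot\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Beauville systems with a cyclic symmetry]
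{A short proof of the algebraic integrability of Beauville systems with a cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Inoue, Vanhaecke and Yamazaki that the cyclic reductions of the Beauville
system are algebraic completely integrable. It applies to matrices of any size and symmetries of any order. We also
correct the domain of one of the Poisson brackets.
\end{abstract}

\maketitle

\section{Introduction}

An integrable system is algebraic completely integrable (aci) when its general level sets are affine parts of
Abelian varieties on which the flows are linear \cite{AvMV}. Lax equations with a spectral parameter are a rich
source of such systems, because their flows are linear on the Jacobian of the spectral curve \cite{AvM,RS81}. A
basic example is Beauville's system \cite{B}, which generalizes Mumford's \cite{Mu} and whose phase space consists
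of conjugacy classes of polynomial matrices. Further examples arise when a symmetry is imposed. Fernandes and
Vanhaecke \cite{FV} did this for the Mumford system and an involution, and Inoue, Vanhaecke and Yamazaki \cite{IVY}
for the Beauville system and an automorphism of prime order. This paper gives a simpler proof of the main theorem
of \cite{IVY}.

Fix integers $r\geq2$ and $p,d'\geq1$, and put $d=pd'$ and $\zeta=\exp(2\pi i/p)$. For
$\ue=(e_1,\dots,e_r)\in(\Z/p\Z)^r$, let $\Delta=\Delta_\ue$ be the class of $\diag(\zeta^{e_1},\dots,\zeta^{e_r})$
in $PGL_r(\C)$, and let $G_\Delta$ be its centralizer. Let $M$ be the space of $r\times r$ polynomial matrices
$L(x)=\sum_{k=0}^dL_kx^k$, and set
$$
  M^\Delta:=\{L\in M \mid L(\zeta x)=\Delta L(x)\Delta^{-1}\}\;.
$$
The phase space is $X:=M^\Delta_\ir/G_\Delta$, where the subscript means that $\det(y-L(x))$ is irreducible in
$\C[x,y]$. The momentum map $H$ lists the coefficients of the traces of the powers of $L(x)$. The Poisson brackets
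$\PB^\quo_{1+pn}$, with $0\leq n\leq d'+1$, come from a loop algebra. We prove the following (see Theorem
\ref{thm:main}):
\begin{equation}\label{eq:main}
  \text{For all $\ue$ and $n$, the map $H$ and the bracket $\PB^\quo_{1+pn}$ define an aci system.}
\end{equation}
The components of the generic fiber are affine parts of the Jacobian of the quotient of the spectral curve by
$x\mapsto\zeta x$. When $r=p$ is prime, these statements are Theorems 6.4 and 4.6 of \cite{IVY}.

One point in the statement of \cite{IVY} needs a correction. If $n=d'+1$ and $\ue$ is not constant, the bracket is
in general only rational on $X$, as we show by an example in the appendix. In this case we prove \eqref{eq:main} on
an explicit dense open subset of $X$ which contains the whole generic fiber. In all other cases we prove it on $X$.

As in \cite{IVY}, we map a fiber of $H$ into the fixed locus of the symmetry on the Picard variety. There this
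locus is analyzed with Galois cohomology, the values of $\ue$ are separated by studying the topology of the
$p$-torsion of $PGL_p(\C)$, and integrability is deduced from Beauville's integrability theorem, explicit reduced
brackets and a count of Casimirs. We replace these steps by one observation: \emph{the Lax flows that respect the
symmetry span the tangent space of the fixed locus}. The image of the fiber is therefore open in that locus. It is
also closed away from the theta divisor, because its complement is the union of the images for the other values of
$\ue$. The independence of the Hamiltonians and the rank of the brackets then follow by counting dimensions.

The other ingredients are known. Lemma \ref{lem:types} is a set-theoretic form of \cite[Lemmas 3.2 and 3.6]{IVY}.
Proposition \ref{prop:bundle} is due to Beauville. The proof of Proposition \ref{prop:linear} is the factorization
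argument of Reyman and Semenov-Tian-Shansky \cite{RS81}, \cite[\S6.1]{STS}, and the loop algebra brackets are also
theirs \cite{RS88}. We induce brackets on a submanifold by Dirac's method (see \cite{CF}). We prove all of these in
the form needed, so that no result of \cite{IVY} or \cite{B} is assumed.

The paper is organized as follows. Section 2 describes the phase space. Section 3 treats line bundles on the
spectral curve and the fixed points of the symmetry. The generic fibers are determined in Section 4 and the Poisson
structures are constructed in Section 5. The main theorem follows in Section 6, and Section 7 is the appendix.

\section{Polynomial matrices with a cyclic symmetry}

\subsection{The phase space}
Let $D_k$ be the span of the matrix units $E_{ij}$ with $e_i-e_j\equiv k\pmod p$. The Laurent polynomial matrices
which satisfy $L(\zeta x)=\Delta L(x)\Delta^{-1}$ form the graded algebra
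$$
  \fg:=\bigoplus_{k\in\Z}D_kx^k\;.
$$
Subscripts indicate a range of degrees in $x$, so that $M^\Delta=\fg_{[0,d]}$. We abbreviate ``$\geq0$'' by $+$ and
``$<0$'' by $-$. The group $G_\Delta$ is reductive, with Lie algebra $D_0/\C$.

If $L\in M$ has an irreducible characteristic polynomial, then \emph{its stabilizer in $PGL_r(\C)$ is trivial}.
Indeed, an eigenspace of a non-scalar constant matrix commuting with $L$ would be a proper $L$-invariant subspace,
and would split off a factor of that polynomial. Hence $G_\Delta$ acts freely on the open set $M^\Delta_\ir$, which
is non-empty by Lemma \ref{lem:example}. These orbits are closed in $M^\Delta$, since an orbit in the boundary would
have the same characteristic polynomial and smaller dimension. By Luna's slice theorem \cite{Lu}, the closed free
orbits of a reductive group on a smooth affine variety form a principal bundle over a smooth variety. So $X$ is a
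smooth irreducible variety, of dimension
$$
  (d'r^2+\dim D_0)-(\dim D_0-1)=d'r^2+1\;.
$$

\subsection{The momentum map}
For $L\in M^\Delta$ the characteristic polynomial is invariant under $x\mapsto\zeta x$, so it has the form
$$
  P(x,y)=Q(x^p,y)\;,\qquad Q=y^r+s_1(x)y^{r-1}+\dots+s_r(x)\;,\quad \deg s_i\leq id'\;.
$$
Let $H_{i,pj}$ be the coefficient of $x^{pj}$ in $\Tr L^{i+1}/(i+1)$. The functions $H_{i,pj}$ with $0\leq i<r$ and
$0\leq j\leq(i+1)d'$ are the components of $H:X\to\C^s$. By Newton's identities we may identify $\C^s$ with the
space of the polynomials $Q$, and $H$ with the map $L\mapsto Q$. We have
\begin{equation}\label{eq:dim}
  \dim X=s+g\;,\qquad\text{where}\quad s=\sum_{i=1}^r(id'+1)\;,\quad g:=\sum_{i=1}^{r-1}(id'-1)\;.
\end{equation}

\subsection{Fixed conjugacy classes}
An element $\delta\in PGL_r(\C)$ with $\delta^p=1$ lifts to a matrix whose $p$-th power is the identity. It is
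therefore conjugate to some $\Delta_\ue$. Choose a set $\cE\subset(\Z/p\Z)^r$, containing our given $\ue$, which
represents each such conjugacy class once. For irreducible $P=Q(x^p,y)$, let $M_P\subset M$ be the set of matrices
with characteristic polynomial $P$, and put
$$
  \cF_\ue:=(M_P\cap M^{\Delta_\ue})/G_{\Delta_\ue}\;.
$$
For our given $\ue$ this is the fiber $H^{-1}(Q)$.

\begin{lemma}\label{lem:types}
The natural map $\bigsqcup_{\ue\in\cE}\cF_\ue\to M_P/PGL_r(\C)$ is a bijection onto the set of classes fixed by
$L(x)\mapsto L(\zeta x)$.
\end{lemma}

\begin{proof}
The class of $L$ is fixed when $L(\zeta x)=\delta L(x)\delta^{-1}$ for some $\delta\in PGL_r(\C)$. Since $L$ has
trivial stabilizer, $\delta$ is unique and $\delta^p=1$. A conjugate $hLh^{-1}$ lies in $M^{\Delta_\ue}$ if and only
if $h\delta h^{-1}=\Delta_\ue$. This equation is solvable for exactly one $\ue\in\cE$, and its solutions $h$ form
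one coset of $G_{\Delta_\ue}$.
\end{proof}

\section{Spectral curves and their Jacobians}

\subsection{The curve}
Let $P=Q(x^p,y)$. The spectral curve $C=C_P$ is the projective curve defined by $P=0$ in the total space of
$\cO_{\bbP^1}(d)$. Let $\pi:C\to\bbP^1$ be the projection. The open sets $U_+=\{x\neq\infty\}$ and $U_-=\{x\neq0\}$
cover $C$, and their coordinate rings are
$$
  \bigoplus_{i=0}^{r-1}\C[x]\,y^i\qquad\text{and}\qquad\bigoplus_{i=0}^{r-1}\C[x^{-1}]\,x^{-id}y^i\;.
$$
Therefore $H^0(C,\cO)=\C$, and
\begin{equation}\label{eq:basis}
  \text{$H^1(C,\cO)$ has the basis of \v Cech classes $[x^{-k}y^i]$, \ $0<i<r$, \ $0<k<id$.}
\end{equation}
In the rest of this section $C$ is smooth, which is an open condition on $Q$. Since $C$ is connected, $P$ is then
irreducible. Write $\gamma$ for the genus of $C$ and $\Theta\subset\Pic^{\gamma-1}(C)$ for the theta divisor. By
Riemann--Roch, $\Pic^{\gamma-1}(C)\setminus\Theta$ consists of the line bundles with $H^0=H^1=0$. It is affine,
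because $\Theta$ is ample.

\subsection{Line bundles and Lax equations}
For $L\in M_P$, let $y$ act on $\cO_{\bbP^1}(-1)^r$ as the matrix $L$. By the Cayley--Hamilton theorem this gives a
$\pi_*\cO_C$-module, that is, a sheaf $\cL_L$ on $C$. It is torsion free of rank one, hence a line bundle. It
depends algebraically on $L$, being the cokernel of $y-L:\pi^*\cO(-d-1)^r\to\pi^*\cO(-1)^r$.

\begin{prop}[{cf.\ \cite[Theorem 1.4]{B}}]\label{prop:bundle}
The morphism $\varepsilon:L\mapsto\cL_L$ induces a bijection from $M_P/PGL_r(\C)$ onto
$\Pic^{\gamma-1}(C)\setminus\Theta$.
\end{prop}

\begin{proof}
Vector bundles on $\bbP^1$ are sums of line bundles. So a line bundle $\cL$ on $C$ has no cohomology if and only if
$\pi_*\cL\cong\cO(-1)^r$. Such an isomorphism is unique up to $GL_r(\C)$, and it turns multiplication by $y$ into a
matrix $L\in M$ with $P(x,L)=0$. As $P$ is irreducible of degree $r$ in $y$, it is the characteristic polynomial of
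$L$. This construction is inverse to $\varepsilon$.
\end{proof}

For $i\geq0$ and $k\in\Z$ we consider the vector field
\begin{equation}\label{eq:lax}
  Y_{i,k}:\qquad \dot L=[L,A_+]=-[L,A_-]\;,\qquad A:=x^{-k}L^i\;.
\end{equation}
The first expression has no terms of negative degree and the second has degree less than $d$, so $Y_{i,k}$ is a
vector field on $M$. It is invariant under conjugation. When $p$ divides $k$ it is tangent to $M^\Delta$, and it
descends to $X$.

We write $\exp:H^1(C,\cO)\to J(C)$ for the exponential map of the Jacobian. It sends $[a]$ to the line bundle with
transition function $\exp(a)$ on $U_+\cap U_-$.

\begin{prop}\label{prop:linear}
An integral curve $L(t)$ of $Y_{i,k}$ which starts in $M_P$ stays in $M_P$, and
$$
  \cL_{L(t)}\cong\cL_{L(0)}\otimes\exp\big(t\,[x^{-k}y^i]\big)\;.
$$
\end{prop}

\begin{proof}
Solve the linear equations $\dot u_+=-A_+u_+$ and $\dot u_-=A_-u_-$, with $u_\pm=1$ at $t=0$. The matrix $u_+$ is
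holomorphic and invertible for $x\neq\infty$, and so is $u_-$ for $x\neq0$. By \eqref{eq:lax}, the derivative of
$u_\pm^{-1}L(t)u_\pm$ vanishes, so $L(t)=u_\pm L(0)u_\pm^{-1}$. Thus $L(t)\in M_P$, and $u_\pm$ is a holomorphic
isomorphism $\cL_{L(0)}\to\cL_{L(t)}$ over $U_\pm$. Moreover
$$
  \frac{d}{dt}(u_+^{-1}u_-)=u_+^{-1}A(t)\,u_-=A(0)\,u_+^{-1}u_-\;.
$$
The two isomorphisms therefore differ by $u_+^{-1}u_-=\exp(tA(0))$, which acts on $\cL_{L(0)}$ as multiplication by
the function $\exp(tx^{-k}y^i)$.
\end{proof}

\subsection{Fixed points}
The automorphism $\tau(x,y)=(\zeta x,y)$ of $C$ satisfies
\begin{equation}\label{eq:equiv}
  \cL_{L(\zeta x)}\cong\tau^*\cL_{L(x)}\;.
\end{equation}
The quotient $C/\tau$ is the smooth curve $C_Q$, defined by $Q=0$ in the total space of $\cO_{\bbP^1}(d')$. Let $Z$
be the fixed locus of $\tau^*$ in $\Pic^{\gamma-1}(C)$, and let $J_0$ be the identity component of the fixed
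subgroup $J(C)^\tau$.

\begin{lemma}\label{lem:fixed}
$Z$ is a finite disjoint union of translates of the Abelian variety $J_0$. The Lie algebra of $J_0$ has a basis
formed by the $g$ classes
\begin{equation}\label{eq:invbasis}
  [x^{-pm}y^i]\;,\qquad 0<i<r\;,\quad 0<m<id'\;.
\end{equation}
Pull-back by the quotient map $\rho:C\to C_Q$ is an isomorphism $J(C_Q)\cong J_0$.
\end{lemma}

\begin{proof}
If $Z$ is not empty, it is a translate of the closed subgroup $J(C)^\tau$. The Lie algebra of this subgroup is
$H^1(C,\cO)^\tau$, which by \eqref{eq:basis} has the basis \eqref{eq:invbasis}. This basis is the pull-back of the
corresponding basis of $H^1(C_Q,\cO)$, so $\rho^*$ maps $J(C_Q)$ onto $J_0$.

For injectivity, represent an element of the kernel by a divisor $D$ whose support avoids $x=0$, and write
$\rho^*D=\operatorname{div}\varphi$. Then $\varphi\circ\tau=c\varphi$ for a constant $c$. A point of $C$ above $x=0$
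is fixed by $\tau$ and is neither a zero nor a pole of $\varphi$, so $c=1$. Hence $\varphi$ descends to $C_Q$, and
$D$ is principal.
\end{proof}

\section{The generic fibers}

We first need one non-empty fiber to which Section 3 applies.

\begin{lemma}\label{lem:example}
Some $L\in M^\Delta$ has a smooth spectral curve.
\end{lemma}

\begin{proof}
Choose $0\leq k_i<p$ with $k_i\equiv e_i-e_{i+1}\pmod p$, where $e_{r+1}:=e_1$. With $\eta$ a primitive $r$-th root
of unity, put
$$
  L:=(1+x^d)\diag(\eta,\eta^2,\dots,\eta^r)+\sum_{i=1}^{r-1}x^{k_i}E_{i,i+1}+t\,x^{k_r}E_{r,1}\in M^\Delta\;.
$$
The spectral curve is $y^r=(1+x^d)^r+tx^N$, where $N=\sum k_i<rd$. Take $t\neq-1$ such that $-t$ is not a critical
value of $(1+x^d)^rx^{-N}$. Then the right hand side has $rd$ simple roots, so the curve is smooth, also above
$x=\infty$.
\end{proof}

\begin{thm}\label{thm:fibers}
The map $H$ is dominant, and for generic $Q$ the following hold.
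\begin{enumerate}
\item Each connected component of $H^{-1}(Q)$ is isomorphic to an affine open subset of $J(C_Q)$.
\item Under this isomorphism, every $Y_{i,pm}$ is translation invariant.
\item The $g$ fields $Y_{i,pm}$ with $0<i<r$ and $0<m<id'$ form a basis of $\Ker dH$ at each point of $H^{-1}(Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first only that $C_P$ is smooth. By Lemma \ref{lem:types}, Proposition \ref{prop:bundle} and
\eqref{eq:equiv}, the morphism $\varepsilon$ is injective on each $\cF_\ue$, and
\begin{equation}\label{eq:partition}
  Z\setminus\Theta=\bigsqcup_{\ue\in\cE}\varepsilon(\cF_\ue)\;.
\end{equation}
The local flows of the $g$ fields in (3) preserve $M_P\cap M^{\Delta_\ue}$. By Proposition \ref{prop:linear} they
translate $\cL_L$ in the directions \eqref{eq:invbasis}, which span the tangent space of $Z$. Composing these flows
for small times, we see that each $\varepsilon(\cF_\ue)$ is open in $Z$ for the classical topology. By
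\eqref{eq:partition} it is then also closed in $Z\setminus\Theta$. So it is a union of connected components of
$Z\setminus\Theta$, and by Lemma \ref{lem:fixed} each of these is an affine open subset of a translate of
$J_0\cong J(C_Q)$.

In particular, the fiber of $H$ through the matrix of Lemma \ref{lem:example} has dimension at most $g$. Since $X$
is irreducible of dimension $s+g$, the image of $H$ has dimension $s$. Thus $H$ is dominant.

For generic $Q$, the curve $C_P$ is smooth and, by generic smoothness, $dH$ is surjective along $H^{-1}(Q)$. This
fiber is then smooth of dimension $g$. The $g$ fields in (3) are tangent to it, and $d\varepsilon$ maps them to a
basis of the tangent space of $Z$. This proves (3), and shows that the injective morphism
$\varepsilon:H^{-1}(Q)\to Z$ is \'etale. It is therefore an isomorphism onto its image, which gives (1). Statement
(2) is Proposition \ref{prop:linear}.
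\end{proof}

\section{The Poisson structures}

\subsection{Brackets from the loop algebra}
Fix $0\leq n\leq d'+1$, and put $q:=d+p$ and $\widetilde M:=\fg_{[0,q]}$. Let $\langle A,B\rangle$ be the constant
term of $\Tr AB$; this is a non-degenerate invariant pairing on $\fg$. For a function $F$ on $\widetilde M$, choose
$\nabla F\in\fg$ with $dF=\langle\nabla F,\cdot\,\rangle$ and put $\xi:=x^{pn}\nabla F$. Define $\xi'$ from $F'$ in
the same way, and set
\begin{equation}\label{eq:bracket}
  \{F,F'\}(L):=\big\langle x^{-pn}L,\ [\xi_+,\xi'_+]-[\xi_-,\xi'_-]\big\rangle\;.
\end{equation}
The element $\xi$ is determined modulo $\fg_{>pn}\oplus\fg_{<pn-q}$. Since $0\leq pn\leq q$, this is an ideal of the
Lie algebra $\fg_+\oplus\fg_-^{\mathrm{op}}$, and \eqref{eq:bracket} is the Lie--Poisson bracket on the dual of the
quotient. It is clearly $G_\Delta$-invariant.

By the invariance of the pairing, the Hamiltonian vector field $\cX_F:=\{F,\cdot\,\}$ is
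\begin{equation}\label{eq:ham}
  \cX_F=[L,\xi_+]_{\leq pn}-[L,\xi_-]_{>pn}\;.
\end{equation}
For $F=H_{i,pj}$, defined on $\widetilde M$ by the same formula as before, we may take $\xi=x^{p(n-j)}L^i$. This
commutes with $L$, so $\cX_F=[L,\xi_+]$. Along $M^\Delta$ we thus have
\begin{equation}\label{eq:hamlax}
  \cX_{H_{i,pj}}=Y_{i,p(j-n)}\;.
\end{equation}

\subsection{Passing to the quotient}
Put $X_n:=X$ for $n\leq d'$. Let $X_{d'+1}\subset X$ be the open set where $\ad L_d$ is invertible on $D_k$ for all
$0<k<p$. This is all of $X$ when $\ue$ is constant, since these $D_k$ are then zero. In general it contains every
point at which $L_d$ has distinct eigenvalues, because the centralizer of $L_d$ is then $\C[L_d]\subset D_0$. The
eigenvalues of $L_d$ are determined by $Q$, so $X_n$ always contains the whole generic fiber of $H$.

We view a regular function $f$ on an open subset of $X_n$ as an invariant function on an open subset of $M^\Delta$.
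Call an extension $F$ of $f$ to an open subset of $\widetilde M$ \emph{admissible} if $\cX_F$ is tangent to
$M^\Delta$.

\begin{lemma}\label{lem:ext}
Every such $f$ has an admissible extension. If $n\leq d'$, or if $\ue$ is constant, all extensions are admissible.
\end{lemma}

\begin{proof}
Let $L\in M^\Delta$. If $n\leq d'$, both terms of \eqref{eq:ham} have degree at most $d$, as required.

Let $n=d'+1$, so that $pn=q$. We can take $\xi=\sum_{k=0}^q\xi_kx^k$ with $\xi_k\in D_k$, and then
$\cX_F=[L,\xi]_{\leq q}$. The coefficients $\xi_p,\dots,\xi_q$ are determined by $f$. The coefficients
$\xi_0,\dots,\xi_{p-1}$ are the derivatives of $F$ normal to $M^\Delta$, and can be prescribed freely as regular
functions of $L$. The extension is admissible when
$$
  [L_d,\xi_k]+[L_{d-1},\xi_{k+1}]+\dots+[L_0,\xi_{k+d}]=0\qquad(1\leq k\leq p)\;.
$$
For $k=p$ this says that $\langle\nabla F,[L,E]\rangle=0$ for all $E\in D_0$, which holds because $f$ is invariant.
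The other equations can be solved successively for $\xi_{p-1},\dots,\xi_1$, since $\ad L_d$ is invertible on each of
these $D_k$. They are empty if $\ue$ is constant.
\end{proof}

\begin{prop}\label{prop:poisson}
The formula $\{f,f'\}^\quo_{1+pn}:=\{F,F'\}|_{M^\Delta}$, with $F,F'$ admissible extensions of $f,f'$, defines a
Poisson structure on $X_n$. The Hamiltonian vector field of $H_{i,pj}$ is $Y_{i,p(j-n)}$.
\end{prop}

\begin{proof}
On $M^\Delta$ we have $\{F,F'\}=\cX_F(f')=-\cX_{F'}(f)$. So the result depends on neither extension, and it is
therefore $G_\Delta$-invariant. Products of admissible extensions are admissible. So are their brackets, since
$\cX_{\{F,F'\}}=[\cX_F,\cX_{F'}]$. Hence the Leibniz rule and the Jacobi identity are inherited from $\widetilde M$.
By \eqref{eq:hamlax}, the function $H_{i,pj}$ on $\widetilde M$ is admissible and has the stated vector field.
\end{proof}

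\begin{remark}\label{rem:compare}
The $(i,j)$-th entry of $L_k$ has gradient $E_{ji}x^{-k}$. Substituting this in \eqref{eq:bracket} gives the formula
of \cite[Proposition 5.1]{IVY} with $\mu=1+pn$, restricted to the coordinates fixed by the symmetry. Thus
\eqref{eq:bracket} is the reduced bracket of \cite[\S5.2]{IVY}. In \cite[\S5.3]{IVY} the bracket on $X$ is obtained
from it by extending invariant functions and restricting their bracket to $M^\Delta$. (That paper works on the
hyperplane $\Tr L_q=0$, a level set of a Casimir.) By Lemma \ref{lem:ext}, this is our bracket when $n\leq d'$ or
$\ue$ is constant. The remaining case is discussed in Section 7.
\end{remark}

\section{Algebraic integrability}

We use the same notion of integrability as \cite[Definition 6.1]{IVY}.

\begin{defn}
Let $X$ be a smooth Poisson variety of rank $2g$, and let $H:X\to\C^s$ be a morphism, with $s=\dim X-g$. These data
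form an \emph{aci system} if:
\begin{enumerate}
\item the components of $H$ are independent and in involution;
\item each connected component of the generic fiber is an affine part of an Abelian variety, on which the
Hamiltonian vector fields of the components of $H$ are translation invariant.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $r\geq2$, $p,d'\geq1$ and $\ue\in(\Z/p\Z)^r$. For $n=0,1,\dots,d'+1$, the triple
$$
  \big(X_n,\ \PB^\quo_{1+pn},\ H\big)
$$
is an aci system, whose Abelian varieties are the Jacobians $J(C_Q)$. Here $X_n=M^\Delta_\ir/G_\Delta$ if $n\leq d'$
or $\ue$ is constant, and in all cases $X_n$ contains the generic fiber of $H$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:poisson}, the Hamiltonian vector fields of the components of $H$ are Lax fields $Y_{i,pm}$.
These preserve the characteristic polynomial, so the components are in involution. Their independence and condition
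(2) are given by Theorem \ref{thm:fibers}. In view of \eqref{eq:dim}, it remains to show that the rank is $2g$.

At a point of a generic fiber, let $\Pi:T^*X\to TX$ be the Poisson tensor, and let $W\subset T^*X$ be the
$s$-dimensional span of the $dH_{i,pj}$. If $0<m<id'$, then $0\leq m+n\leq(i+1)d'$. So each field $Y_{i,pm}$ in
Theorem \ref{thm:fibers} (3) is the Hamiltonian field of a component of $H$, namely $H_{i,p(m+n)}$. Hence
$\Pi(W)=\Ker dH$, which is the annihilator of $W$ and has dimension $g$. By skew-symmetry, any element of $\Ker\Pi$
vanishes on $\Pi(W)$, and therefore lies in $W$. It follows that $\dim\Ker\Pi=s-g$, and the rank is
$(s+g)-(s-g)=2g$.
\end{proof}

\section{Appendix: The last bracket can have poles}

Let $n=d'+1$. In \cite[\S5.3]{IVY} the bracket is constructed by Poisson reduction at the level $L_q=0$. For
constant $\ue$ this level is $M^\Delta$, and the construction is that of \cite[\S5]{B} and \cite[\S2.2]{IK}.
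Otherwise the level is strictly larger than $M^\Delta$, and the reduced bracket need not restrict to $X$. The
following example shows that the passage from $X$ to $X_{d'+1}$ in Theorem \ref{thm:main} cannot be omitted.

\begin{prop}
Let $r=p=d'=2$, $\ue=(0,1)$ and $n=3$. There is no holomorphic Poisson structure on $X$ for which $\pm Y_{1,2}$ is the
Hamiltonian vector field of $H_{1,8}$. In particular, $\PB^\quo_{1+pn}$ does not extend from $X_3$ to $X$.
\end{prop}

\begin{proof}
Here $d=4$, and $H_{1,8}=\frac12\Tr L_4^2$ on $M^\Delta$. Consider
$$
  L=\begin{pmatrix}1&x^3\\x^3&-1\end{pmatrix}\;.
$$
Its characteristic polynomial $y^2-1-x^6$ is irreducible, so $L$ defines a point of $X$. Since $L_4=0$, the
differential of $H_{1,8}$ vanishes there. On the other hand,
$$
  Y_{1,2}(L)=[L,xL_3]=x\,[L_0,L_3]\neq0\;,
$$
while the tangent vectors to the orbit of $L$ are the matrices $x^3[L_3,E]$ with $E$ diagonal. So $Y_{1,2}$ does not
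vanish at this point of $X$, which proves the first claim. The second follows from Proposition \ref{prop:poisson} by
continuity.
\end{proof}

The relation excluded here is a case of \cite[Proposition 5.12 (1)]{IVY}. The example also shows that the recipe
recalled in Remark \ref{rem:compare} depends on the extension in this case. The invariant functions $H_{1,8}$ and
$\frac12\Tr L_4^2$ on $\widetilde M$ agree on $M^\Delta$, but their Hamiltonian vector fields at $L$ are
$Y_{1,2}(L)$ and $0$. Using admissible extensions removes this ambiguity and gives, up to sign, the Hamiltonian
vector fields stated in \cite{IVY}.

\end{document}
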